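# The minimal representation of O(p,q) from one oscillatory integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi and Ørsted showed that $O(p,q)$, for $p,q\ge2$ and $p+q>4$ even, acts irreducibly and unitarily on a Hilbert space of solutions of the ultrahyperbolic equation on $\mathbb R^{p-1,q-1}$. They identified this representation with the minimal representation on $S^{p-1}\times S^{q-1}$ and with $L^2$ of the null cone. We give a short proof, which evaluates one invariant oscillatory integral over the light cone of $\mathbb R^{p,q}$ in two coordinate systems. One evaluation is the orthogonality of Bessel functions, and the other is the Fresnel integral. No property of the minimal representation is assumed, and no analytic continuation is needed.

**Contents**

- §1. Introduction
- §2. The light cone and four classical formulae
- §3. An oscillatory integral and the inner product on $S^{p-1}\times S^{q-1}$
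- §4. Green function and square integrable functions on the cone
- §5. Bessel function and the minimal $K$-type
- §6. Inner product in terms of Cauchy data

## §1. Introduction

**1.1.** On $\mathbb R^n=\mathbb R^{p-1}\times\mathbb R^{q-1}$, with coordinates $z=(z',z'')$, consider
$$Q(z)=|z'|^2-|z''|^2,\qquad \square=\Delta_{z'}-\Delta_{z''}.$$
The group $G=O(p,q)$ acts on $\mathbb R^n$ by rational conformal maps. Kobayashi and Ørsted [10] constructed a Hilbert space of solutions of $\square f=0$ on which this action is unitary. They proved that the result is the minimal representation of Kostant [11] and Binegar–Zierau [2], and that the Fourier transform carries it onto an $L^2$-space. Our purpose is to prove these results directly.

We assume throughout that $p,q\ge2$ and that $p+q>4$ is even. Exchanging $p$ and $q$ only changes the sign of $Q$, so we take $p\ge q$. In particular $p\ge3$. We put
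$$n=p+q-2,\qquad m=\tfrac n2-1\ge1,\qquad l=\tfrac{p-q}2,\qquad \epsilon=(-1)^l,$$
and $\chi(t)=1$ for $t>0$, $\chi(t)=\epsilon$ for $t<0$.

**1.2.** We describe the spaces to be compared.

*The flat picture.* The cone $C=\{\zeta\in\mathbb R^n\setminus\{0\}:Q(\zeta)=0\}$ carries the measure $d\mu=\delta(Q)$. For $\zeta=(r\omega,r\eta)$ with $\omega\in S^{p-2}$ and $\eta\in S^{q-2}$, it is
$$d\mu=\tfrac12r^{n-3}\,dr\,d\omega\,d\eta .$$
Since $n>2$, the map $T\psi=\psi\,d\mu$ is a continuous injection $L^2(C)\to\mathcal S'(\mathbb R^n)$. We write $\mathcal F\varphi(\zeta)=\widehat\varphi(\zeta)=\int\varphi(z)e^{iz\cdot\zeta}dz$.

The Green function is $E_0=\mathcal F^{-1}(d\mu)$; its closed form is recovered in §4.1. For $\varphi\in C_0^\infty(\mathbb R^n)$ we set
$$S\varphi(z)=E_0*\varphi(z)=(2\pi)^{-n}\int_C\widehat\varphi(\zeta)e^{-iz\cdot\zeta}d\mu,\qquad (S\varphi_1,S\varphi_2)_N=\int_{\mathbb R^n}S\varphi_1\,\overline{\varphi_2}\,dz .$$

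*The compact picture.* Let $M=S^{p-1}\times S^{q-1}$ and $K=O(p)\times O(q)$, and let $\mathcal H^a(\mathbb R^p)$ denote the spherical harmonics of degree $a$. The Yamabe operator
$$\widetilde\Delta_M=\Delta_{S^{p-1}}-\Delta_{S^{q-1}}-(\tfrac p2-1)^2+(\tfrac q2-1)^2$$
acts on $\mathcal H^a(\mathbb R^p)\otimes\mathcal H^b(\mathbb R^q)$ by the scalar $\beta^2-\alpha^2$, where
$$\alpha=a+\tfrac p2-1,\qquad \beta=b+\tfrac q2-1. \tag{1.2.1}$$
It therefore vanishes exactly on the spaces $V_a=\mathcal H^a(\mathbb R^p)\otimes\mathcal H^{a+l}(\mathbb R^q)$, $a\ge0$. Let $\overline V\subset L^2(M)$ be the Hilbert space of sums $F=\sum F_a$, $F_a\in V_a$, such that
$$\|F\|_M^2=\sum_a\left(a+\tfrac p2-1\right)\|F_a\|^2_{L^2(M)}<\infty .$$
Its smooth elements form the space $V^{p,q}=\operatorname{Ker}\widetilde\Delta_M\subset C^\infty(M)$.

*The action of $G$.* Write $\xi=(\xi_0,\dots,\xi_{n+1})=(x,y)\in\mathbb R^p\times\mathbb R^q$ and $[\xi,\xi]=|x|^2-|y|^2$. The light cone $\Xi=\{\xi\ne0:[\xi,\xi]=0\}$ contains $M$ and the image of
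$$\iota(z)=\left(1-\tfrac14Q(z),\ z',\ z'',\ 1+\tfrac14Q(z)\right).$$
We extend $F\in\overline V$ to $\Xi$ by $F(t\xi)=\chi(t)|t|^{-m}F(\xi)$, and put
$$\varpi(g)F=F\circ g^{-1},\qquad RF=F\circ\iota .$$
In terms of $f=RF$, this is the conformal action
$$(\varpi(g)f)(z)=\chi(t)|t|^{-m}f(w),\qquad\text{where } g^{-1}\iota(z)=t\,\iota(w). \tag{1.2.2}$$

**1.3.** The main theorem consists of Theorems 4.7 and 4.9 and Corollary 4.10 of [10].

**Theorem 1.3.**

1) *The form $(\ ,\ )_N$ is positive definite on $S(C_0^\infty(\mathbb R^n))$. The completion is $\mathcal H=\mathcal F^{-1}T(L^2(C))\subset\operatorname{Ker}\square$, and*
$$(2\pi)^n(f,f)_N=\|T^{-1}\mathcal Ff\|^2_{L^2(C)}\qquad(f\in\mathcal H).$$

2) *$\varpi$ is a continuous unitary representation of $G$ on $\overline V$, and it preserves $V^{p,q}$.*

3) *$R$ is a bijection $\overline V\to\mathcal H$, and $(RF,RF)_N=2\|F\|_M^2$. Hence (1.2.2) defines a continuous unitary representation of $G$ on $\mathcal H$, equivalent to the one on $\overline V$.*

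4) *Transferred to $L^2(C)$, this representation extends the Mackey representation (4.3.1) of a maximal parabolic subgroup. It is irreducible, even on restriction to $O(p-1,q-1)\ltimes\mathbb R^n$.*

**1.4.** We also prove the two supplements given in [10]. The first concerns the minimal $K$-type $V_0$. Let $F_0\in V_0$ be the $O(q-1)$-invariant vector that equals $1$ at $y=(0,\dots,0,1)$. With $K_\nu$ the modified Bessel function, put
$$\psi_0(\zeta)=r^{-\nu}K_\nu(2r),\qquad r=|\zeta'|=|\zeta''|,\quad \nu=\tfrac{q-3}2 .$$

**Theorem 1.4.**

1) *We have*
$$\mathcal FRF_0=2^{n+1}\pi^{n/2}\,\frac{\Gamma(\frac{q-1}2)}{\Gamma(m)}\,\psi_0\,d\mu .$$
*In particular, $\psi_0$ is a $K$-finite vector of $L^2(C)$.*

2) *Let $\mathfrak g$ be the complexified Lie algebra of $G$. Then $U(\mathfrak g)\psi_0$ is the space of all $K$-finite vectors. It is thus an infinitesimally unitary $(\mathfrak g,K)$-module, dense in $L^2(C)$.*

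**1.5.** The second supplement concerns Cauchy data. Fix $j\in\{1,\dots,n\}$, and let $W_j$ consist of the solutions $f=\mathcal F^{-1}T\psi$ with $\psi\in C_0^\infty(C\cap\{\zeta_j\ne0\})$. Cutting $\psi$ off to $\pm\zeta_j>0$ gives a decomposition $f=f_++f_-$. Equivalently, $f_\pm=\frac{\pm1}{2\pi i}(z_j\mp i0)^{-1}*f$, with convolution in $z_j$. Put
$$(f,f)_W=\frac1i\int_{z_j=0}\left(f_+\overline{\partial_jf_+}-f_-\overline{\partial_jf_-}\right).$$

**Theorem 1.5.** *$W_j$ is dense in $\mathcal H$, and $4\pi(\ ,\ )_W=(\ ,\ )_N$ on $W_j$. Thus $(\ ,\ )_W$ extends to a $G$-invariant inner product on $\mathcal H$ that does not depend on $j$.*

**1.6.** The substance of Theorem 1.3 is invariance under all of $G$, which is not visible on $L^2(C)$. In [10] it comes from the Knapp–Stein operator. That argument uses the meromorphic continuation of the kernel and a residue calculation. It also takes from [2] and [9] the composition series, the eigenvalues of the operator, and the unitarity and irreducibility of $V^{p,q}$. The recent lectures [13] also reach the flat model through the explicit Green function.

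A different proof, valid for many Jordan algebras, is due to Hilgert, Kobayashi and Möllers [5]. It constructs the Lie algebra action on $C$ by second order operators, proves that $\psi_0$ is $\mathfrak k$-finite, and integrates the resulting module.

Here these steps are replaced by the integral
$$Ah(u)=\text{const}\cdot\int_\Xi e^{i[u,\xi]}h(\xi)\,d\xi\qquad(u\in\Xi),$$
where $h$ is homogeneous of degree $-m-2$. It converges as an oscillatory integral, and its definition shows that it commutes with $G$. Polar coordinates show that $A$ is diagonal, with positive eigenvalues on the $V_a$ and zero elsewhere. Flat coordinates show that $A$ is $S$. We obtain a commutative diagram
$$\begin{array}{ccccc}
C_0^\infty(\mathbb R^n)&\xrightarrow{\ S\ }&\mathcal H&\xrightarrow{\ T^{-1}\mathcal F\ }&L^2(C)\\
\big\downarrow&&\big\uparrow{\scriptstyle R}&&\\
L^2(M)_\epsilon&\xrightarrow{\ A\ }&\overline V&&
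\end{array}$$
in which all maps have dense image. Theorem 1.3 follows from it.

Several ideas are borrowed. From [10] we take the use of an intertwining operator to join the two pictures, the irreducibility argument, and the computation in §6. The operator $A$ is a multiple of the Knapp–Stein operator of the representations studied by Molchanov [12] and Howe–Tan [8]. Fourier integrals of homogeneous functions on cones are classical [3], [15], and they are used over non-archimedean fields by Gurevich–Kazhdan [4]. The combination of $\delta(Q)=\frac1{2\pi}\int e^{irQ}dr$ with the Fresnel integral is familiar from the Weil representation; compare [17]. For $p=q=4$, a closely related transform of Sparling [14] was diagonalized by Holland [6]. Our contribution is the observation that the two evaluations of $A$ suffice for the whole theorem.

**1.7.** Section 2 collects the elementary input. Sections 3 and 4 carry out the two evaluations and prove Theorem 1.3. Sections 5 and 6 prove Theorems 1.4 and 1.5. No result of [9] or [10] is used.

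## §2. The light cone and four classical formulae

**2.1.** Expanding the definition of $\iota$ gives
$$[\iota(z),\iota(w)]=-\tfrac12Q(z-w). \tag{2.1.1}$$
The cone $\Xi$ has polar coordinates $\xi=sv$, with $s>0$ and $v\in M$. Off the null set $\xi_0+\xi_{n+1}=0$ it also has flat coordinates $\xi=t\,\iota(w)$, with $t\in\mathbb R^\times$ and $w\in\mathbb R^n$. The $G$-invariant measure $d\xi=\delta(\frac12[\xi,\xi])$ is
$$d\xi=s^{n-1}\,ds\,dv=|t|^{n-1}\,dt\,dw. \tag{2.1.2}$$
For the second expression, use $t=\frac12(\xi_0+\xi_{n+1})$, $t'=\xi_0-\xi_{n+1}$ and $\tilde\xi=(\xi_1,\dots,\xi_n)$. Then $\frac12[\xi,\xi]=tt'+\frac12Q(\tilde\xi)$, so $d\xi=|t|^{-1}dt\,d\tilde\xi$, and $\tilde\xi=tw$.

**Lemma 2.1.** *Let $k$ be a function on $\Xi$, integrable on $M$, with $k(t\xi)=|t|^{-n}k(\xi)$ for $t\ne0$. Then for $g\in G$,*
$$\int_Mk\,dv=2\int_{\mathbb R^n}k\circ\iota\,dw=\int_Mk\circ g\,dv .$$

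*Proof.* Let $N>0$ be continuous on $\Xi$, with $N(t\xi)=|t|N(\xi)$. By (2.1.2), the integral of $k\,d\xi$ over $\{1\le N\le e\}$ equals each of the first two expressions, whatever $N$ is. Substituting $g\xi$ for $\xi$ replaces $k$ by $k\circ g$ and $N$ by $N\circ g$. ∎

**2.2.** Let $I$ be the space of smooth functions on $\Xi$ with
$$h(t\xi)=\chi(t)|t|^{-m-2}h(\xi)\qquad(t\neq0).$$
The group $G$ acts on it by $h\mapsto h\circ g^{-1}$. Restriction to $M$ identifies $I$ with the smooth functions in $L^2(M)_\epsilon=\{h\in L^2(M):h(-v)=\epsilon h(v)\}$.

For $\varphi\in C_0^\infty(\mathbb R^n)$, define $h_\varphi\in I$ by $h_\varphi\circ\iota=\varphi$ and by $h_\varphi=0$ on $\xi_0+\xi_{n+1}=0$. Every element of $I$ whose support avoids this null set is of this form. Hence the $h_\varphi$ are dense in $L^2(M)_\epsilon$.

Let $\tau(z)\ge1$ be the length of the $x$-component of $\iota(z)$. Lemma 2.1, applied to $|F|^2|x|^{-2}$, gives
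$$\|F\|^2_{L^2(M)}=2\int_{\mathbb R^n}|RF|^2\,\tau^{-2}dz\qquad(F\in\overline V).$$
Since $\tau$ has polynomial growth, $R$ is a continuous injection $\overline V\to\mathcal S'(\mathbb R^n)$.

**2.3.** We use the following standard facts.

**(a) Stationary phase** [7, §7.7]. Let $\phi$ be a smooth real function on an $n$-dimensional Riemannian manifold, with only non-degenerate critical points, and let $Z$ be a compact subset. There are $c$ and $N$ such that, for all real $t$ and all smooth $a$ supported in $Z$,
$$\left|\int e^{it\phi}a\right|\le c\,(1+|t|)^{-n/2}\|a\|_{C^N}.$$

**(b) The Fresnel integral** [7, §7.6]. Since $Q$ has signature $2l$, for real $t\ne0$ we have
$$\mathcal F\left(e^{-itQ/2}\right)=(2\pi/|t|)^{n/2}\,i^{-l\operatorname{sgn}t}\,e^{iQ/(2t)}.$$

**(c) The Funk–Hecke formula for plane waves** [1, §9.10]. For $d\ge2$, $Y\in\mathcal H^a(\mathbb R^d)$, $|x|=1$ and $s>0$,
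$$\int_{S^{d-1}}e^{\pm is\,x\cdot x'}Y(x')\,dx'=(2\pi)^{d/2}(\pm i)^a s^{1-d/2}J_{a+d/2-1}(s)\,Y(x).$$

**(d) Orthogonality of Bessel functions** [16, §13.41]. For $\alpha>0$ and $\beta\ge0$,
$$\int_0^\infty J_\alpha(s)J_\beta(s)\frac{ds}s=\frac2\pi\,\frac{\sin\frac\pi2(\alpha-\beta)}{\alpha^2-\beta^2},$$
with the limiting value $1/(2\alpha)$ at $\beta=\alpha$. Indeed, Bessel's equation gives $(\alpha^2-\beta^2)J_\alpha J_\beta/s=\frac d{ds}\big(s(J_\alpha'J_\beta-J_\alpha J_\beta')\big)$, and the leading asymptotics of $J_\alpha,J_\beta$ and their derivatives give the boundary term.

We also use that $K$ acts irreducibly on each $\mathcal H^a(\mathbb R^p)\otimes\mathcal H^b(\mathbb R^q)$, and that these spaces span a dense subspace of $C^\infty(M)$.

## §3. An oscillatory integral and the inner product on $S^{p-1}\times S^{q-1}$

**3.1.** Choose $\rho\in C_0^\infty(\mathbb R^{p+q})$ with $\rho(0)=1$. For $h\in I$ and $u\in\Xi$, put
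$$Ah(u)=\gamma\lim_{\delta\downarrow0}\int_\Xi e^{i[u,\xi]}h(\xi)\rho(\delta\xi)\,d\xi,\qquad \gamma=\frac{i^l}{4\pi(2\pi)^{n/2}}. \tag{3.1.1}$$

**Lemma 3.1.**

1) *The limit exists and is independent of $\rho$. It is given by*
$$Ah(u)=\gamma\int_0^\infty s^{m-1}\left(\int_Me^{is[u,v]}h(v)\,dv\right)ds. \tag{3.1.2}$$

2) *For $g\in G$ and $t\ne0$, we have $A(h\circ g)=(Ah)\circ g$ and $Ah(tu)=\chi(t)|t|^{-m}Ah(u)$.*

3) *There are $c$ and $N$, independent of $h$, with $\sup_M|Ah|\le c\|h\|_{C^N(M)}$.*

*Proof.* In polar coordinates, the integral in (3.1.1) is the one in (3.1.2) with $h(v)$ replaced by $h(v)\rho(\delta sv)$. Since $\rho$ has compact support, these amplitudes are bounded in $C^N(M)$, uniformly in $\delta$ and $s$.

The phase $v\mapsto[u,v]$ is a difference of height functions on the two spheres, so its four critical points are non-degenerate. By (a), the integrand in $s$ is at most
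$$c\,\|h\|_{C^N}\,s^{m-1}(1+s)^{-m-1}.$$
This is integrable because $m\ge1$. Dominated convergence gives 1), together with the bound in 3) at any fixed $u$.

The substitutions $\xi\mapsto g^{-1}\xi$ and $\xi\mapsto\xi/t$ in (3.1.1) give 2), because they replace $\rho$ by another admissible cutoff. Finally, $K$ acts transitively and isometrically on $M$, so by 2) the bound at one point of $M$ gives 3). ∎

**3.2.** Here is the first evaluation of $A$.

**Proposition 3.2.** *For $h\in I$, let $h_a$ be the orthogonal projection of $h|_M$ to $V_a$. Then*
$$Ah|_M=\sum_{a\ge0}\frac{h_a}{4\left(a+\frac p2-1\right)}. \tag{3.2.1}$$

*Proof.* By Lemma 3.1 3) and density, we may assume $h|_M\in\mathcal H^a(\mathbb R^p)\otimes\mathcal H^b(\mathbb R^q)$. The parity of $h$ means that $a+b\equiv l\pmod2$. Apply (c) to both spheres in (3.1.2). With $\alpha,\beta$ as in (1.2.1), we get
$$Ah|_M=\gamma\,(2\pi)^{\frac n2+1}\,i^{a-b}\left(\int_0^\infty J_\alpha(s)J_\beta(s)\frac{ds}s\right)h|_M .$$
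The difference $\alpha-\beta=a-b+l$ is even. By (d), the integral vanishes unless $b=a+l$. In that case it equals $1/(2\alpha)$ and $i^{a-b}=i^{-l}$, so the eigenvalue is $1/(4\alpha)$. ∎

By (3.2.1), $A$ extends to a bounded operator $L^2(M)_\epsilon\to\overline V$ whose image contains every $V_a$. Moreover,
$$\|Ah\|_M^2=\frac14\int_MAh\cdot\overline h\,dv. \tag{3.2.2}$$

**3.3.** *Proof of Theorem 1.3 2).* For $h\in I$, the function $Ah\cdot\overline h$ is even and homogeneous of degree $-2m-2=-n$. By Lemmas 2.1 and 3.1, the right side of (3.2.2) is unchanged when $h$ is replaced by $h\circ g^{-1}$. Thus $\varpi(g)$ maps the dense subspace $A(I)$ of $\overline V$ isometrically onto itself.

The operator $F\mapsto F\circ g^{-1}$ is bounded on $L^2(M)_\epsilon$, being composition with a diffeomorphism followed by multiplication by a smooth function. Hence the unitary extension of $\varpi(g)$ to $\overline V$ is given by the same formula. It preserves smoothness, so it preserves $V^{p,q}$.

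The map $g\mapsto\varpi(g)Ah=A(h\circ g^{-1})$ is continuous into $\overline V$ for each $h\in I$. Strong continuity follows by density. ∎

## §4. Green function and square integrable functions on the cone

**4.1.** Here is the second evaluation of $A$.

**Proposition 4.1.** *For $\varphi\in C_0^\infty(\mathbb R^n)$, we have $RAh_\varphi=S\varphi$.*

*Proof.* Write (3.1.1) in flat coordinates, using (2.1.1) and (2.1.2). The phase $w\mapsto-\frac12Q(z-w)$ has a single critical point, which is non-degenerate. The amplitudes $\varphi(w)\rho(\delta t\,\iota(w))$ are bounded in $C^N$, because $|\iota(w)|\ge1$ keeps $\delta t$ bounded on their support. As in Lemma 3.1, we may pass to the limit and obtain
$$Ah_\varphi(\iota(z))=\gamma\int_{\mathbb R}\chi(t)|t|^{m-1}\left(\int_{\mathbb R^n}e^{-itQ(z-w)/2}\varphi(w)\,dw\right)dt, \tag{4.1.1}$$
where the outer integral converges absolutely.

Put $\Phi(\zeta)=(2\pi)^{-n}\widehat\varphi(\zeta)e^{-iz\cdot\zeta}$. By (b), the inner integral equals
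$$(2\pi/|t|)^{n/2}\,i^{-l\operatorname{sgn}t}\int_{\mathbb R^n}e^{iQ(\zeta)/(2t)}\Phi(\zeta)\,d\zeta .$$
Now $\chi(t)\,i^{-l\operatorname{sgn}t}=i^{-l}$ for both signs of $t$, and $|t|^{m-1-n/2}=t^{-2}$. The substitution $\sigma=1/(2t)$ therefore gives
$$Ah_\varphi(\iota(z))=\frac1{2\pi}\int_{\mathbb R}\left(\int_{\mathbb R^n}e^{i\sigma Q}\,\Phi\,d\zeta\right)d\sigma. \tag{4.1.2}$$

The inner integral in (4.1.2) is the Fourier transform of the push-forward of $\Phi\,d\zeta$ by $Q$. This push-forward has the integrable density
$$G_\Phi(c)=\frac14\int_{\max(0,-c)}^\infty(b+c)^{\frac{p-3}2}\,b^{\frac{q-3}2}\iint\Phi\big(\sqrt{b+c}\,\omega,\sqrt b\,\eta\big)\,d\omega\,d\eta\,db .$$
Since $p\ge3$ and $q\ge2$, this density is continuous by dominated convergence. By Fourier inversion, (4.1.2) equals $G_\Phi(0)=\int_C\Phi\,d\mu=S\varphi(z)$. ∎

*Remark.* Insert $e^{-\delta|t|}$ in (4.1.1), integrate first in $t$, and let $\delta\downarrow0$. This gives
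$$E_0=\frac{\Gamma(m)}{4\pi^{n/2+1}}\operatorname{Im}\left(i^{q-1}(Q+i0)^{-m}\right),$$
the classical formula (see [3]) by which $E_0$ is defined in [10].

**4.2.** *Proof of Theorem 1.3 1) and 3).* The definition of $S$ gives $\mathcal FS\varphi=T(\widehat\varphi|_C)$ and
$$(S\varphi,S\varphi)_N=(2\pi)^{-n}\int_C|\widehat\varphi|^2d\mu .$$
The functions $\widehat\varphi|_C$ are dense in $L^2(C)$. Indeed, if $\psi$ is orthogonal to all of them, then the distribution $\mathcal F^{-1}T\psi$ vanishes, so $\psi=0$. Also $Q\cdot T\psi=0$ for every $\psi$, so $\mathcal H\subset\operatorname{Ker}\square$. This proves 1).

By Proposition 4.1, Lemma 2.1 and (3.2.2),
$$(S\varphi,S\varphi)_N=\frac12\int_MAh_\varphi\cdot\overline{h_\varphi}\,dv=2\|Ah_\varphi\|_M^2 .$$
The vectors $Ah_\varphi$ are dense in $\overline V$, by §2.2 and §3.2. The vectors $S\varphi$ are dense in $\mathcal H$. So $Ah_\varphi\mapsto S\varphi$ extends to a bijection $\overline V\to\mathcal H$ that doubles squared norms. This bijection is $R$, since both maps are continuous into $\mathcal S'(\mathbb R^n)$ and they agree on a dense subspace. Together with 2), this proves 3). ∎

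**4.3.** *Proof of Theorem 1.3 4).* Let $b\in\mathbb R^n$, $k\in O(p-1,q-1)$ and $t\in\mathbb R$. By (2.1.1), each of the maps
$$\iota(z)\mapsto\iota(z+b),\qquad \iota(z)\mapsto\iota(kz),\qquad \iota(z)\mapsto e^t\iota(e^{-t}z)$$
preserves $[\ ,\ ]$. Since $\iota(\mathbb R^n)$ spans $\mathbb R^{p+q}$, they extend to elements of $G$. Together with $-1$, they generate the maximal parabolic subgroup denoted $\overline{P^{\max}}$ in [10].

By (1.2.2), these four types of elements send $f$ to $f(z-b)$, $f(k^{-1}z)$, $e^{mt}f(e^tz)$ and $\epsilon f$. They therefore send $\psi=T^{-1}\mathcal Ff$ to
$$e^{ib\cdot\zeta}\psi(\zeta),\qquad \psi({}^tk\,\zeta),\qquad e^{-mt}\psi(e^{-t}\zeta),\qquad \epsilon\,\psi(\zeta), \tag{4.3.1}$$
respectively. This is the Mackey representation.

Consider an orthogonal projection on $L^2(C)$ that commutes with the first two families. The characters $e^{ib\cdot\zeta}$ span a weak-$*$ dense subspace of $L^\infty(C)$. So the projection commutes with $L^\infty(C)$, and it is multiplication by an indicator function. The group $O(p-1,q-1)$ is transitive on $C$, so this function is constant almost everywhere. The projection is thus $0$ or $1$. ∎

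The proof of Theorem 1.3 is complete.

## §5. Bessel function and the minimal $K$-type

**5.1.** The proof in [10] uses Bailey's Bessel integral and a reduction formula for Appell's function $F_4$. The following lemma reduces the matter to a Gaussian integral.

**Lemma 5.1.** *Let $f$ be a real analytic solution of $\square f=0$ on $\mathbb R^n$ that is $O(q-1)$-invariant in $z''$. If $f(z',0)=0$ for all $z'$, then $f=0$.*

*Proof.* Near the origin, write $f=\sum_{k\ge0}f_k(z')|z''|^{2k}$. The equation reads $\Delta f_k=(2k+2)(2k+q-1)f_{k+1}$. Hence all $f_k$ vanish if the first one does. ∎

**5.2.** *Proof of Theorem 1.4 1).* We compare $RF_0$ with $f=\mathcal F^{-1}(\psi_0\,d\mu)$. Both are $O(q-1)$-invariant solutions of $\square f=0$. The function $RF_0=\tau^{-m}F_0(\iota/\tau)$ is real analytic. So is $f$, because $e^r\psi_0$ is integrable on $C$.

At $z''=0$ we have $\tau=1+\frac14|z'|^2$, and the $y$-component of $\iota/\tau$ is $(0,\dots,0,1)$. Hence
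$$RF_0(z',0)=\left(1+\tfrac14|z'|^2\right)^{-m}.$$
To compute $f(z',0)$, use $d\mu=\frac12r^{2\nu}d\zeta'\,d\eta$ and the standard integral
$$r^\nu K_\nu(2r)=\frac12\int_0^\infty e^{-t-r^2/t}\,t^{\nu-1}dt .$$
Since $\nu+\frac{p-1}2=m$, we obtain
$$\begin{aligned}
f(z',0)&=\frac{|S^{q-2}|}{4(2\pi)^n}\int_0^\infty e^{-t}t^{\nu-1}\int_{\mathbb R^{p-1}}e^{-|\zeta'|^2/t-iz'\cdot\zeta'}d\zeta'\,dt\\
&=\frac{|S^{q-2}|\,\pi^{\frac{p-1}2}}{4(2\pi)^n}\int_0^\infty t^{m-1}e^{-t(1+|z'|^2/4)}dt\\
&=\frac{\Gamma(m)}{2^{n+1}\pi^{n/2}\,\Gamma(\frac{q-1}2)}\left(1+\tfrac14|z'|^2\right)^{-m}.
\end{aligned}$$
Lemma 5.1 gives the stated formula. By Theorem 1.3 3), $\psi_0$ then lies in $L^2(C)$ and corresponds to a vector of $V_0$. ∎

**5.3.** *Proof of Theorem 1.4 2).* We work in $\overline V$, whose space of $K$-finite vectors is $\bigoplus_aV_a$. The subspace $U=U(\mathfrak g)F_0$ lies in this sum and is stable under the identity component of $K$. It is also stable under $O(p)\times O(q-1)$, which fixes $F_0$ and meets every component of $K$. So $U$ is $K$-stable, and it contains $V_0$.

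The vector field
$$X=(y_1+iy_2)(\partial_{x_1}+i\partial_{x_2})+(x_1+ix_2)(\partial_{y_1}+i\partial_{y_2})$$
belongs to $\mathfrak g$ and annihilates $x_1+ix_2$ and $y_1+iy_2$. Hence the vectors
$$H_a=|x|^{-m-2a-l}(x_1+ix_2)^a(y_1+iy_2)^{a+l}\in V_a$$
satisfy $XH_a=-(m+2a+l)H_{a+1}$. The coefficient is non-zero and each $V_a$ is irreducible under $K$. By induction, $U$ contains every $V_a$. ∎

*Remark.* The constants in Theorem 1.3 3) and Theorem 1.4 1) differ from those printed in (4.7.3), (4.9.2) and Theorem 5.5 of the arXiv version of [10]. Also, the variable $|\zeta|$ in that theorem should be read as $r$, as it is in the proof there.

As a check on our constants, take $p=q=3$. Then $F_0=1$ and $\|F_0\|_M^2=8\pi^2$. The corresponding function on $C$ is $32\pi^2K_0(2r)$. From $\int_0^\infty K_0(s)^2s\,ds=\frac12$ we get $(RF_0,RF_0)_N=16\pi^2$, as required.

## §6. Inner product in terms of Cauchy data

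**6.1.** *Proof of Theorem 1.5.* We follow the computation of [10, §6]. The space $W_j$ is dense because $C\cap\{\zeta_j=0\}$ is a closed null set.

Let $\tilde z$ and $\tilde\zeta$ denote the variables with the $j$-th coordinate omitted. Each half $C\cap\{\pm\zeta_j>0\}$ is a graph over an open set of the $\tilde\zeta$-space, and on it $d\mu=d\tilde\zeta/(2|\zeta_j|)$. Let $\psi_\pm$ be the two parts of $\psi$. On $z_j=0$ we have
$$f_\pm=(2\pi)^{-n}\int\frac{\psi_\pm}{2|\zeta_j|}\,e^{-i\tilde z\cdot\tilde\zeta}d\tilde\zeta,\qquad \partial_jf_\pm=\mp\frac i2(2\pi)^{-n}\int\psi_\pm\,e^{-i\tilde z\cdot\tilde\zeta}d\tilde\zeta .$$
Plancherel's formula on $\mathbb R^{n-1}$ gives
$$\int_{z_j=0}f_\pm\overline{\partial_jf_\pm}=\pm\frac i2(2\pi)^{-n-1}\|\psi_\pm\|^2_{L^2(C)} .$$
Therefore
$$4\pi(f,f)_W=(2\pi)^{-n}\|\psi\|^2_{L^2(C)}=(f,f)_N .$$
The remaining assertions follow from Theorem 1.3. ∎
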